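# The high-dimensional Ising model with a defect plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nearest-neighbour Ising model on $\mathbb Z^d$, $d\ge5$, with the couplings on a coordinate subspace of dimension at least two increased by $\varepsilon$. We determine, up to constants, the smallest $\varepsilon$ that produces long-range order at each temperature near and above the bulk critical one. In codimensions one and two every $\varepsilon>0$ raises the critical temperature, by order $\varepsilon^2$ and by $e^{-\Theta(1/\varepsilon)}$ respectively. In higher codimension a weak defect leaves it unchanged.

## 1. Background and statement of the results

Much is known about homogeneous spin systems above their upper critical dimension. Far less is known once translation invariance is broken, even along a single plane. Such a plane occupies a vanishing fraction of the volume and does not change the free energy per site. Can it nevertheless order a system whose bulk is disordered? If so, is a minimal strength required?

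Scaling theory has long offered an answer. Bray and Moore [9] and Burkhardt and Eisenriegler [10] studied internal defect planes; see [16] for a review. The resulting prediction is that a weak enhancement on a subspace of codimension $k$ is relevant when $k\nu<1$, where $\nu$ is the correlation length exponent. It should then shift the critical point by $\varepsilon^{1/(1-k\nu)}$. Above four dimensions $\nu=1/2$, so a hyperplane should produce a shift of order $\varepsilon^2$, and codimension two is marginal.

To our knowledge this prediction has not been proved in any dimension $d\ge3$. The planar model with a defect line is exactly solvable [5, 19]. Rigorous results are also available for the semi-infinite model [13], and for the effect of a defect line on correlation lengths and interfaces away from criticality [22]. The closest work is that of Newman and Wu [21] on percolation. In high dimensions they proved that a defect of codimension at least three needs a positive strength to make the critical system percolate. The analogous question for growth models is the slow bond problem [6].

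We now define the model. Write $\mathbb Z^d=\mathbb Z^s\times\mathbb Z^k$ and $H=\mathbb Z^s\times\{0\}$. Spins $\sigma_x=\pm1$ receive the weight $\exp\sum_{e=\{u,v\}}J_e\sigma_u\sigma_v$, where the sum is over nearest-neighbour edges and
$$J_e=\beta+\varepsilon\mathbf 1\{e\subset H\},\qquad \varepsilon\ge0 .$$
Let $m(\beta,\varepsilon)$ be the magnetization at the origin in the plus state, and set
$$\varepsilon_c(\beta)=\inf\{\varepsilon\ge0:m(\beta,\varepsilon)>0\}.$$
Let $\beta_c$ and $G_\beta$ be the critical point and the two-point function of the homogeneous model ($\varepsilon=0$). Define
$$\chi_H(\beta)=\sum_{x\in H}G_\beta(0,x).$$
Constants $c,C\in(0,\infty)$ depend only on $d$, and $\asymp$ means equality up to such constants.

**Theorem 1.** *Let $d\ge5$ and $2\le s\le d-1$. For $\beta\in[\beta_c/2,\beta_c]$,*
$$\varepsilon_c(\beta)\asymp\frac1{\chi_H(\beta)} .$$
*In particular, $\varepsilon_c(\beta_c)=0$ if and only if $k\le2$. As $t=\beta_c-\beta\downarrow0$,*
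$$\varepsilon_c(\beta)\asymp\begin{cases}t^{1/2},&k=1,\\ 1/\log(1/t),&k=2,\\ 1,&k\ge3.\end{cases}$$

Inverting these relations gives the shifts announced in the abstract. We also find how much order a weak defect creates in a critical bulk.

**Theorem 2.** *Let $d\ge5$ and let $\varepsilon>0$ be small. If $k=1$, then $m(\beta_c,\varepsilon)\asymp\varepsilon$. If $k=2$, then*
$$e^{-C/\varepsilon}\le m(\beta_c,\varepsilon)\le e^{-c/\varepsilon}.$$

The cases $d=3,4$ and $s=1$ are not treated here.

The substance of Theorem 1 is the upper bound on $\varepsilon_c$, and there are two obstacles to the usual mean-field argument. First, the classical differential inequalities involve the couplings on all edges, whereas we may strengthen only those of $H$. Second, near its own transition the perturbed system should behave as an $s$-dimensional one. Its bubble diagram is then expected to diverge for $s\le4$, although that of the bulk is finite. We therefore approach the transition along a staircase in the $(\beta,\varepsilon)$ plane, alternately lowering $\varepsilon$ and raising $\beta$. Along this path the bubble diagram stays under control.

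**Comment.** The Gaussian model explains the form of the answer. The operator $-\Delta+t-\varepsilon\mathbf 1_H$ is nonnegative exactly when $\varepsilon$ is at most the reciprocal of $\sum_{x\in H}(-\Delta+t)^{-1}(0,x)$. This sum is the expected time spent at the origin by a random walk on $\mathbb Z^k$ killed at rate $t$. Thus the threshold vanishes at $t=0$ precisely when the transverse walk is recurrent.

**Structure of the paper.** Section 2 sets up the correlation inequalities for the model with a defect. Section 3 collects the estimates needed for the homogeneous model. Sections 4 and 5 prove the two theorems.

## 2. The model with a defect: three ways to control its correlations

Throughout, $\beta\in[\beta_c/2,\beta_c]$. We write $\tau(x,y)=\langle\sigma_x\sigma_y\rangle$ for the two-point function with free boundary conditions, and $\langle\cdot\,;\cdot\rangle$ for covariances. We use Griffiths' inequalities freely. They show that $\tau$ increases with the couplings and the volume, and that
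$$\tau(x,v)\ge(\tanh\beta)\,\tau(x,u)\quad\text{for neighbours }u,v. \tag{1}$$
The same bound holds for magnetizations. Hence $m=0$ implies that all plus magnetizations vanish and that the Gibbs state is unique.

### 2.1 The two-point function as an operator

Besides $\mathbb Z^d$ we use the graphs $\Gamma_{N,W}=(\mathbb Z/N\mathbb Z)^s\times\{-W,\dots,W\}^k$, with $N\ge4$ even, and keep the same notation on them. Put
$$M(z,z')=\sum_x\tau\big((0,z),(x,z')\big),\qquad \chi=M(0,0),$$
$$X=\|\tau\|_{\ell^2\to\ell^2},\qquad B=\sum_y\tau(0,y)^2 .$$
Unmarked norms are $\ell^2$ norms or the corresponding operator norms.

The kernel $\tau$ is positive semidefinite, has nonnegative entries, and is invariant under translations along $H$. Suppose $X<\infty$. The Fourier transform along $H$ then gives positive semidefinite operators $\hat\tau(p)$, $p\in[-\pi,\pi]^s$, acting on the transverse variable. They satisfy $\hat\tau(0)=M$ and $\|\hat\tau(p)\|\le\|M\|=X$. In particular,
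$$\chi\le X,\qquad \|M\delta_0\|^2\le X\chi. \tag{2}$$

The first lemma is a Messager–Miracle-Solé type inequality [20], proved with the variables of van Beijeren [7].

**Lemma 1.** *If $X<\infty$, then $M(z,z')\le\chi$ and $\sum_y\tau(v,y)^2\le B$ for all $z,z',v$.*

*Proof.* Work on $\Gamma_{N,W}$ or on a box centred at $0$; the case of $\mathbb Z^d$ follows by monotone convergence. Let $\theta$ be the reflection in $\{z_i=n+\frac12\}$, where $n\ge0$ and $z_i$ is a transverse coordinate. Add isolated spins to make the vertex set symmetric. Each edge in $\{z_i\le n\}$ has a coupling $J$ at least as large as the coupling $J'$ of its image.

For $u\in\{z_i\le n\}$ set $a_u=(\sigma_u+\sigma_{\theta u})/2$ and $b_u=(\sigma_u-\sigma_{\theta u})/2$. Then $\sigma_u\sigma_{\theta u}=2a_u^2-1$, and
$$J\sigma_u\sigma_v+J'\sigma_{\theta u}\sigma_{\theta v}=(J+J')(a_ua_v+b_ub_v)+(J-J')(a_ub_v+b_ua_v).$$
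Every monomial in the $a$'s and $b$'s has nonnegative mean under the uniform measure. Expanding the exponential shows that it also has nonnegative Gibbs expectation.

Therefore, for $u,v\in\{z_i\le n\}$,
$$\tau(u,v)-\tau(\theta u,\theta v)=2\langle a_ub_v+b_ua_v\rangle\ge0 .$$
Similarly, $|\langle\sigma_{\theta u}a_v\rangle|\le\langle\sigma_ua_v\rangle$ and $|\langle\sigma_{\theta u}b_v\rangle|\le\langle\sigma_ub_v\rangle$. Squaring and adding these two inequalities gives
$$\tau(\theta u,v)^2+\tau(\theta u,\theta v)^2\le\tau(u,v)^2+\tau(u,\theta v)^2 .$$
Thus both $M(z,z)$ and $\sum_y\tau((0,z),y)^2$ are nonincreasing in each $|z_i|$. The off-diagonal bound follows because $M$ is positive semidefinite. ∎

Reflection positivity survives in the directions parallel to $H$.

**Lemma 2.** *For $p\ne0$ we have $\|\hat\tau(p)\|\le C|p|^{-2}$ on $\Gamma_{N,W}$. The same bound holds on $\mathbb Z^d$ if $m=0$ and $X<\infty$.*

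*Proof.* Let $L$ be the nonnegative lattice Laplacian in the first $s$ coordinates. Consider vector spins $S_x$ on an even torus, with weight $\exp\sum_{\{x,y\}}S_x\cdot S_y$ and an arbitrary compactly supported single-site law. The Gaussian domination bound of [14] gives $\langle(S,Lf)^2\rangle\le(f,Lf)$ for every $f$.

Apply this to $S_x=(J_z^{1/2}\sigma_{(x,z)})_z$, where $J_z\ge\beta$ is the coupling along $H$ in the layer $z$. The transverse edges are absorbed in the single-site law. Taking $f=J_z^{-1/2}g$ yields
$$(Lg,\tau Lg)\le\beta^{-1}(g,Lg),$$
which is the claim in Fourier variables. If $m=0$, the measures on $\Gamma_{N,W}$ converge to the unique Gibbs state as $N,W\to\infty$. The inequality then passes to $\mathbb Z^d$ for finitely supported $g$, and extends to $\ell^2$ when $X<\infty$. ∎

### 2.2 Comparison of two sets of couplings

We regard couplings as symmetric matrices. Let $A$ and $A_H$ be the adjacency matrices of the lattice and of $H$. The next lemma is a variant of the Simon–Lieb inequality [18, 23]. Its homogeneous form is a basic ingredient of [11].

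**Lemma 3.** *Let $\tau,\tau'$ correspond to ferromagnetic couplings $J$ and $J+K$, with $K\ge0$. Then, entrywise,*
$$\tau'\le\tau+\tau K\tau'\qquad\text{and}\qquad\tau'\le\tau+\tau'K\tau .$$

*Proof.* It suffices to prove the first inequality on a finite graph. Give each edge a $J$-copy and a $K$-copy. Let $n$ be a random current on the $J$-copies and $n'$ a current on all copies. Write $Z^S$ and $Z'^S$ for the corresponding sums of weights with source set $S$. Write $x\leftrightarrow u$ for connection through $J$-copies on which $n+n'>0$.

The switching lemma [2, Lemma 2.2] says that $Z^{\{x\}\triangle\{u\}}Z'^{S}$ equals the total weight of pairs with
$$\partial n=\varnothing,\qquad \partial n'=S\triangle\{x\}\triangle\{u\},\qquad x\leftrightarrow u.$$
So, for $x\neq y$, the quantity $Z^\varnothing Z'^\varnothing(\tau'-\tau)(x,y)$ is the weight of pairs with $\partial n=\varnothing$, $\partial n'=\{x,y\}$ and $x\not\leftrightarrow y$.

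For such a pair, $n'$ is positive on the $K$-copy of some edge $(u,v)$ with $x\leftrightarrow u$. Decrease $n'$ by one there. The old weight is at most $K_{uv}$ times the new one. Switching again bounds the total by
$$\sum_{u,v}K_{uv}\,Z^{\{x\}\triangle\{u\}}Z'^{\{v\}\triangle\{y\}} .\qquad∎$$

Let $\mu(\beta,h)$ and $T_{\beta,h}(x,y)$ be the magnetization and the covariance in the plus state of the homogeneous model with field $h\ge0$. We use the GHS inequality [15]: for nonnegative fields,
$$\langle\sigma_x;\sigma_u\sigma_v\rangle\le\langle\sigma_x;\sigma_u\rangle\langle\sigma_v\rangle+\langle\sigma_x;\sigma_v\rangle\langle\sigma_u\rangle .$$
Equivalently, covariances decrease when fields increase. The following is a mean-field bound in the spirit of [24].

**Lemma 4.** *If $4s\varepsilon\sum_{u\in H}T_{\beta,h}(0,u)\le1$, then $m(\beta,\varepsilon)\le2\mu(\beta,h)$.*

*Proof.* Fix a box $\Lambda$ with plus spins outside. Let $\mu_\Lambda(\cdot)$ be the magnetization of the homogeneous model in $\Lambda$ with field $h$. Put $K=\varepsilon A_H$ and $T=T_{\beta,h}$. On $\ell^\infty(H)$ the operator $TK$ has norm at most $1/2$. Hence $\phi=\sum_{n\ge0}(TK)^n\mu_\Lambda$ solves $\phi=\mu_\Lambda+TK\phi$ on $H$.

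For $\lambda\in[0,1]$, let $m_\lambda$ be the magnetization in $\Lambda$ with defect strength $\lambda\varepsilon$ and field $(1-\lambda)K\phi$. By Griffiths and GHS, $m_0\le\mu_\Lambda+TK\phi=\phi$ on $H$. By GHS again,
$$\partial_\lambda m_\lambda(x)\le\sum_{u,v\in H}\langle\sigma_x;\sigma_u\rangle_\lambda K_{uv}\big(m_\lambda(v)-\phi(v)\big).$$
The coefficients are nonnegative, so Gronwall's lemma applied to $(m_\lambda-\phi)^+$ gives $m_1\le\phi$ on $H$. Finally, as $\Lambda\uparrow\mathbb Z^d$, dominated convergence gives $\lim\phi(0)\le2\mu(\beta,h)$. ∎

### 2.3 Lower bounds on derivatives

Write $\sigma_e=\sigma_u\sigma_v$ for $e=\{u,v\}$, so that $\partial\tau(x,y)/\partial J_e=\langle\sigma_x\sigma_y;\sigma_e\rangle\ge0$. Define $U$ by
$$\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle=\tau(x,u)\tau(y,v)+\tau(x,v)\tau(y,u)-U(x,y,u,v).$$
Two classical estimates hold for arbitrary ferromagnetic couplings on a finite graph, in zero field. The first is Aizenman's tree diagram bound [1]:
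$$0\le U(x,y,u,v)\le2\sum_w\tau(x,w)\tau(y,w)\tau(u,w)\tau(v,w). \tag{3}$$
The second is the Aizenman–Graham inequality [4], which we need only in the weakened form
$$\begin{aligned}U(x,y,u,v)\le{}&2\sum_{(a,b)}\langle\sigma_x\sigma_y;\sigma_a\sigma_b\rangle\,\tau(b,u)\tau(b,v)\\&+2\tau(x,y)\big[\tau(x,u)\tau(x,v)+\tau(y,u)\tau(y,v)\big].\end{aligned}\tag{4}$$
Here $(a,b)$ runs over ordered pairs of neighbours.

The next lemma replaces a pair of distant points by the edges of a path joining them. Comparisons of this kind go back to [8].

**Lemma 5.** *Let $\pi$ be a self-avoiding path of $R$ edges from $u$ to $v$, and let $\kappa=\tanh(\beta_c/2)$. Then*
$$\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle\le\kappa^{-R}\sum_{e\in\pi}\langle\sigma_x\sigma_y;\sigma_e\rangle .$$

*Proof.* Work in finite volume. Let $\mathbb P$ be the associated random-cluster measure, with edge variables $\omega_e$ and parameters $p_e=1-e^{-2J_e}$. Let $F$ be the indicator that $x$ is connected to $y$. Then $\mathbb EF=\tau(x,y)$ and
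$$\langle\sigma_x\sigma_y;\sigma_e\rangle=\frac2{p_e}\operatorname{Cov}(F,\omega_e)\ge2\operatorname{Cov}(F,\omega_e).$$
By Griffiths' inequality,
$$\frac{\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle}{1+\tau(u,v)}=\langle\sigma_x\sigma_y\mid\sigma_u=\sigma_v\rangle-\tau(x,y)\le\mathbb E[F\mid\pi\text{ open}]-\mathbb EF .$$
The right side equals $\operatorname{Cov}(F,\prod_{\pi}\omega_e)/\mathbb P(\pi\text{ open})$. The denominator is at least $\kappa^R$. The function $\sum_\pi\omega_e-\prod_\pi\omega_e$ is increasing, so by FKG the numerator is at most $\sum_\pi\operatorname{Cov}(F,\omega_e)$. ∎

**Lemma 6.** *There is $c_1>0$ with the following properties.*

*(a) On $\Gamma_{N,W}$, for every $f\ge0$,*
$$\partial_\beta(f,\tau f)\ge c_1\|\tau f\|^2/B-(f,\tau f).$$

*(b) Fix $\varepsilon$ and $\beta_1<\beta_2$. Work on $\Gamma_{N,W}$, or on $\mathbb Z^d$ with $X(\beta_2)<\infty$. Let $b$ be a positive continuous function such that $B\le b(X)$ on $[\beta_1,\beta_2]$ and $b(y)\le c_1y/2$ on $[X(\beta_1),X(\beta_2)]$. Then*
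$$\beta_2-\beta_1\le\frac2{c_1}\int_{X(\beta_1)}^{X(\beta_2)}\frac{b(y)}{y^2}\,dy .$$

*Proof.* Put $g=\tau f$ and $Q=(f,\tau f)$. Multiply (4) by $f(x)f(y)$, and sum over $x,y$ and over edges $\{u,v\}$. By Lemma 1, $\sum_{\{u,v\}}\tau(w,u)\tau(w,v)\le dB$ for every $w$. We obtain
$$\partial_\beta Q\ge(g,Ag)-4dB\,\partial_\beta Q-4dBQ .$$
By (1), $(g,Ag)\ge\kappa\|g\|^2$. Since $B\ge1$, part (a) follows with $c_1=\kappa/(5d)$. The same proof applies in a finite box, with $B$ replaced by its value on $\mathbb Z^d$.

Taking for $f$ a nonnegative top eigenvector gives $X'\ge c_1X^2/B-X$ almost everywhere, in finite volume. For $\mathbb Z^d$, integrate this inequality in boxes, let the boxes increase, and differentiate again. Under the hypotheses of (b) we get $X'\ge c_1X^2/(2b(X))$ almost everywhere. Since $X$ is nondecreasing, (b) follows by integration. ∎

## 3. Behavior of the homogeneous model ($\varepsilon=0$)

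Write $G_c=G_{\beta_c}$. We use four known results for $d\ge5$.

* The critical two-point function satisfies $G_c(0,x)\asymp(1+|x|)^{2-d}$. The upper bound comes from [14, 20], and the lower bound is due to Duminil-Copin and Panis [12]. In particular, $B_c=\sum_xG_c(0,x)^2<\infty$.
* For $\beta<\beta_c$, we have $\|G_\beta\|=\sum_xG_\beta(0,x)\le C_0/(\beta_c-\beta)$ [1].
* For $0\le h\le1$, we have $\mu(\beta_c,h)\le Ch^{1/3}$ [3]. In particular, $\mu(\beta,0)=0$ and $T_{\beta,0}=G_\beta$ for $\beta\le\beta_c$.
* If $\beta<\beta_c$ or $h>0$, the Fourier transform on $\mathbb Z^d$ satisfies $\hat T_{\beta,h}(q)\le C|q|^{-2}$ [14].

**Proposition 1.** *For $t=\beta_c-\beta\in(0,\beta_c/2]$,*
$$\chi_H(\beta)\asymp\begin{cases}t^{-1/2},&k=1,\\ \log(2+1/t),&k=2,\\ 1,&k\ge3.\end{cases}$$
*For $0<h\le1$, the sum $\sum_{u\in H}T_{\beta_c,h}(0,u)$ is at most $Ch^{-1/3}$ if $k=1$, and at most $C\log(2/h)$ if $k=2$.*

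*Proof.* Let $S=\sum_xT_{\beta,h}(0,x)$. Then
$$\sum_{u\in H}T_{\beta,h}(0,u)=\int_{[-\pi,\pi]^k}\hat T_{\beta,h}(0,q)\frac{dq}{(2\pi)^k}\le\int_{[-\pi,\pi]^k}\min\{S,C|q|^{-2}\}\,dq .$$
If $h=0$, then $S\le C_0/t$. If $\beta=\beta_c$, GHS gives $S\le\mu(\beta_c,h)/h\le Ch^{-2/3}$. All the upper bounds follow.

For the lower bounds, Lemma 3 gives $G_\beta\ge G_c-tG_cAG_c$. Since $d\ge5$, we have $(G_cAG_c)(0,x)\le C(1+|x|)^{4-d}$. Hence $G_\beta(0,x)\ge c(1+|x|)^{2-d}$ whenever $1+|x|\le ct^{-1/2}$. Sum this over $x\in H$, and use $\chi_H\ge1$ when $t$ is not small. ∎

By monotone convergence $\chi_H$ is left-continuous. Thus $\chi_H(\beta_c)$ is finite exactly when $k\ge3$.

## 4. Proof of Theorem 1

**Step 1.** Lemma 4 with $h=0$ gives $\varepsilon_c(\beta)\ge1/(4s\chi_H(\beta))$. Deleting the edges not contained in $H$ shows that $\varepsilon_c(\beta)\le\beta_c(\mathbb Z^s)<\infty$. The theorem therefore holds on any range of $\beta$ where $\chi_H$ is bounded, and in particular for $k\ge3$.

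From now on $k\le2$ and $\varepsilon\le1$. Set
$$(\alpha,\gamma)=\begin{cases}(1/8,\,3/4),&k=1,\\(5/8,\,1/4),&k=2.\end{cases}$$
We use three properties of this choice:
$$4-2\alpha<s,\qquad\alpha+\gamma=\tfrac78,\qquad\chi_H(\beta_c-t)\le Ct^{1/8-\gamma}. \tag{5}$$
The first holds because $d\ge5$, and the last is Proposition 1. Whenever Lemma 2 applies,
$$\|\hat\tau(p)\|^2\le CX^\alpha|p|^{-(4-2\alpha)}. \tag{6}$$
The last factor is integrable on $[-\pi,\pi]^s$, and its Riemann sums over $p\neq0$ are bounded.

**Step 2.** *If $X<\infty$ on $\mathbb Z^d$, then $m=0$.*

Apply Lemma 3 to a rectangular box whose exterior is collapsed to one vertex, with $K$ consisting of the edges to that vertex. This bounds $m$ by $C\sum_u\tau(0,u)$, summed over the inner boundary of the box. Take the box $[-N,N]^s\times[-n,n]^k$ and let $N\to\infty$. Since $k\le2$,
$$m\le C\sum_{|z|_\infty=n}M(0,z)\le C\Big(n\sum_{|z|_\infty=n}M(0,z)^2\Big)^{1/2}.$$
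By (2), $\sum_zM(0,z)^2<\infty$. Hence the right side tends to zero along a subsequence.

**Step 3.** *If $X(\beta,\varepsilon)=\infty$ on $\mathbb Z^d$ and $\beta<\beta'\le\beta_c$, then*
$$m(\beta',\varepsilon)^2\ge c(\beta'-\beta). \tag{7}$$

We adapt the argument of [4], working on $\Gamma_{N,W}$. By Parseval's identity and (6),
$$B\le N^{-s}\|M\delta_0\|^2+CX^\alpha\le b(X),\qquad b(y):=N^{-s}y^2+Cy^\alpha . \tag{8}$$
Let $\beta''=(\beta+\beta')/2$, and let $y_0$ be large. Every finite box embeds in $\Gamma_{N,W}$ for large $N$ and $W$. So we may fix $W$ such that $X(\beta)\ge y_0$ for all large $N$.

Suppose that $X(\beta'')/N^s\to0$ along a subsequence. Then Lemma 6(b) applies and gives $\beta''-\beta\le o(1)+Cy_0^{\alpha-1}$. This is false if $y_0$ was chosen large enough. Hence $\liminf_N X(\beta'')/N^s>0$.

Lemma 1 gives $X\le(2W+1)^k\chi$, and trivially $\chi\le N^s$. Therefore $X$ and $\chi$ are both of order $N^s$ as $N\to\infty$, uniformly on $[\beta'',\beta']$. Since $\|M\delta_0\|\ge\chi$ and $\alpha<1$, (8) yields $B\le2N^{-s}\|M\delta_0\|^2$ on this interval for large $N$.

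Now apply Lemma 6(a) with $f=N^{-s/2}\mathbf 1_H$. For this choice $(f,\tau f)=\chi$ and $\|\tau f\|=\|M\delta_0\|$, so
$$\partial_\beta\chi\ge c_1N^s/2-\chi .$$
Integrating gives $\chi(\beta')\ge cN^s(\beta'-\beta)$, with $c$ independent of $W$.

On the other hand, placing plus spins outside large disjoint boxes around $0$ and $x\in H$ bounds $\tau(0,x)$ by the square of a finite-volume plus magnetization. Hence $\limsup_N\chi(\beta')/N^s\le m(\beta',\varepsilon)^2$, which proves (7).

**Step 4.** We return to $\mathbb Z^d$. To measure how far the correlations exceed the critical bulk ones, define
$$E(\beta,\varepsilon)=\big\|(\tau\delta_0-G_c\delta_0)^+\big\| .$$
This quantity is nondecreasing in both parameters.

*There are $\delta,c_2>0$ such that, if $X(\beta,\eta')<\infty$ and $E(\beta,\eta')\le\delta$, then*
$$\frac1{\chi(\beta,\eta)}\ge c_2(\eta'-\eta)\qquad\text{for }0\le\eta\le\eta'. \tag{9}$$

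Let $v=Re_1\in H$. At every defect strength in $[0,\eta']$,
$$\sum_w\tau(0,w)\tau(v,w)\le\sum_wG_c(0,w)G_c(v,w)+2\delta B_c^{1/2}+\delta^2 .$$
Since $B_c<\infty$, we can fix $R$ and $\delta$, depending only on $d$, so that the right side is at most $1/2$. Sum (3) over $x,y\in H$, and use the bound $\sum_{x\in H}\tau(x,w)\le\chi$ from Lemma 1. This gives
$$\sum_{x,y\in H}\langle\sigma_x\sigma_y;\sigma_0\sigma_v\rangle\ge2\chi^2-2\chi^2\sum_w\tau(0,w)\tau(v,w)\ge\chi^2 .$$

Apply Lemma 5 to the segment from $0$ to $v$, whose edges all lie in $H$. By translation invariance along $H$,
$$\chi^2\le R\kappa^{-R}\sum_{y\in H}\sum_{e\subset H}\langle\sigma_0\sigma_y;\sigma_e\rangle .$$
The double sum equals $\partial_\varepsilon\chi$ almost everywhere. Indeed, the integrated identity holds in boxes, and $U\ge0$ supplies a dominating series with sum $2s\chi^2$. Thus $1/\chi$ is absolutely continuous with derivative at most $-\kappa^R/R$, and (9) follows.

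**Step 5.** *Fix the defect strength, let $\beta'\le\beta$, and assume $X(\beta)<\infty$. Then*
$$\|(\tau_\beta-\tau_{\beta'})\delta_0\|^2\le C(\beta-\beta')^2\,X(\beta')\,\chi(\beta')\,X(\beta)^\alpha . \tag{10}$$

By Lemma 3,
$$0\le(\tau_\beta-\tau_{\beta'})\delta_0\le(\beta-\beta')\tau_\beta f,\qquad f=A\tau_{\beta'}\delta_0 .$$
As $f\ge0$, its Fourier transform along $H$ satisfies
$$\|\hat f(p)\|^2\le\|\hat f(0)\|^2\le4d^2X(\beta')\chi(\beta'),$$
where we used (2). By Step 2, Lemma 2 applies at $\beta$. Parseval's identity and (6) now give (10).

**Step 6.** *There is $C_1$ such that, for all sufficiently small $\varepsilon>0$ and all $\beta_*\in[3\beta_c/4,\beta_c]$,*
$$X(\beta_*,\varepsilon)<\infty\quad\Longrightarrow\quad\chi_H(\beta_*)\le C_1/\varepsilon . \tag{11}$$

Assume $X(\beta_*,\varepsilon)<\infty$. The staircase is defined by
$$t_n=2^{-n}\varepsilon^{1/\gamma},\qquad\beta_n=\beta_*-t_n,\qquad\eta_n=\tfrac12(\varepsilon+t_n^\gamma).$$
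Thus $\eta_0=\varepsilon$ and $\eta_n\downarrow\varepsilon/2$. By monotonicity, $X$ is finite at every pair of parameters used below. We prove by induction that
$$t_nX(\beta_n,\eta_n)\le D,\qquad E(\beta_n,\eta_n)\le\delta . \tag{12}$$
The constant $D\ge\max\{1,2C_0\}$ is chosen below and depends only on $d$. The smallness of $\varepsilon$ is fixed after $D$.

*The initial point.* Work at $(\beta_0,\varepsilon)$, and write $G=G_{\beta_0}$. By (5),
$$\varepsilon\chi_H(\beta_0)\le Ct_0^{1/8}.$$
Lemma 3 gives $\tau\le G+\varepsilon GA_H\tau$. Summing over $H$, we get $\chi\le\chi_H+2s\varepsilon\chi_H\chi$. Hence $\chi\le2\chi_H(\beta_0)$ for small $\varepsilon$.

The vector $A_H\tau\delta_0$ has $\ell^1$ norm $2s\chi$. Consequently,
$$E(\beta_0,\varepsilon)\le2s\varepsilon\chi B_c^{1/2}\le Ct_0^{1/8}. \tag{13}$$
Let $P$ be the projection onto $\ell^2(H)$. Since $\tau$ is positive semidefinite,
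$$\|GP\|^2\le\|\tau P\|^2\le X\|P\tau P\|=X\chi .$$
It follows that $X\le\|G\|+2s\varepsilon\chi X$. For small $\varepsilon$ this gives $X\le2\|G\|\le2C_0/t_0$. So (12) holds for $n=0$.

*Lowering the defect.* Suppose that (12) holds at all indices up to $n$. Since $\eta_n-\eta_{n+1}=\frac12(1-2^{-\gamma})t_n^\gamma$, (9) gives
$$\chi(\beta_n,\eta_{n+1})\le Ct_n^{-\gamma}.$$
The bounds (12) remain valid at $(\beta_n,\eta_{n+1})$, by monotonicity.

*Raising $\beta$.* Keep the defect strength equal to $\eta_{n+1}$. For every $\beta\in[\beta_n,\beta_*]$, (10) yields
$$\|(\tau_\beta-\tau_{\beta_n})\delta_0\|^2\le C_2Dt_n^{1-\gamma}X(\beta)^\alpha . \tag{14}$$
Thus $B\le b(X)$ on this whole interval, where now
$$b(y)=b_0+2C_2Dt_n^{1-\gamma}y^\alpha,\qquad b_0=2(B_c^{1/2}+\delta)^2 .$$
Put $y=X(\beta_{n+1},\eta_{n+1})$. We claim that
$$t_{n+1}y\le C_3b(y),\qquad C_3=\frac2{c_1(1-\alpha)} . \tag{15}$$
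If $b(y)>c_1y/2$, this holds because $t_{n+1}\le1$. Otherwise $b(r)\le c_1r/2$ for all $r\ge y$. Lemma 6(b) on $[\beta_{n+1},\beta_*]$ then gives
$$t_{n+1}\le\frac2{c_1}\int_y^\infty\frac{b(r)}{r^2}\,dr\le C_3\frac{b(y)}y .$$
This proves (15).

Write $Y=t_{n+1}y$. Since $1-\gamma-\alpha=1/8$, (15) implies
$$Y\le C_3b_0+C_4Dt_n^{1/8}Y^\alpha,$$
where $C_4$ does not depend on $D$. Choose $D=\max\{1,2C_0,2C_3b_0\}$, and take $\varepsilon$ so small that $C_4Dt_0^{1/8}\le1/2$. Then either $Y\le1$, or $Y\le C_3b_0+Y/2$. In both cases $Y\le D$, which is the first half of (12) at index $n+1$.

Inserting this bound in (14), we obtain
$$E(\beta_{n+1},\eta_{n+1})\le E(\beta_n,\eta_n)+Ct_n^{1/16}.$$
The same inequality holds at all earlier indices. Together with (13), it gives
$$E(\beta_{n+1},\eta_{n+1})\le Ct_0^{1/16}\le\delta$$
for small $\varepsilon$, uniformly in $n$. The induction is complete.

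We may now apply (9) at every $\beta_n$, with $\eta=0$ and $\eta'=\eta_n\ge\varepsilon/2$. It gives $\chi_H(\beta_n)\le2/(c_2\varepsilon)$. Letting $n\to\infty$ proves (11).

**Step 7.** By Step 1, we may assume that $\chi_H(\beta)$ is large, and in particular that $\beta>3\beta_c/4$. If $\chi_H(\beta)<\infty$, take $\varepsilon=2C_1/\chi_H(\beta)$. Otherwise take any sufficiently small $\varepsilon>0$.

By left-continuity, there is $\beta_*\in[3\beta_c/4,\beta)$ with $\chi_H(\beta_*)>C_1/\varepsilon$. Then (11) gives $X(\beta_*,\varepsilon)=\infty$, and (7) gives $m(\beta,\varepsilon)>0$. Therefore
$$\varepsilon_c(\beta)\le2C_1/\chi_H(\beta).$$
The explicit asymptotics follow from Proposition 1. ∎

## 5. Proof of Theorem 2

**Step 1.** For the lower bounds, take $t=c\varepsilon^2$ if $k=1$, and $t=e^{-C/\varepsilon}$ if $k=2$. By Proposition 1, the constants can be chosen so that $\chi_H(\beta_c-t)>C_1/\varepsilon$. Then (11) gives $X(\beta_c-t,\varepsilon)=\infty$, and (7) gives $m(\beta_c,\varepsilon)\ge ct^{1/2}$.

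**Step 2.** For the upper bounds, take $h=C\varepsilon^3$ if $k=1$, and $h=e^{-c/\varepsilon}$ if $k=2$. By Proposition 1, the constants can be chosen so that $4s\varepsilon\sum_{u\in H}T_{\beta_c,h}(0,u)\le1$. Lemma 4 then gives
$$m(\beta_c,\varepsilon)\le2\mu(\beta_c,h)\le Ch^{1/3}.\qquad∎$$
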